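\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\cc}{\mathbb C}
\newcommand{\aaa}{\mathbb A}
\newcommand{\pp}{\mathbb P}
\newcommand{\ff}{\mathbb F}
\newcommand{\bN}{\mathbf N}
\newcommand{\bx}{\mathbf x}
\newcommand{\bw}{\mathbf w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\git}{/\!\!/}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Quad}{Quad}
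\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Singularities of the scheme of orthogonal ADHM data]
{Singularities of the scheme of orthogonal ADHM data and the K-theoretic
Nekrasov partition function for $\SO(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the moment map defining the ADHM data of $\SO(N)$-instantons with
instanton number $n$. Choy proved over $\cc$ that $\mu^{-1}(0)$ is reduced for
$N=4$ and normal for $N\ge5$. We prove, in every characteristic and for all
$N\ge3$, that its singular locus has pure codimension exactly $N-3$, and that it
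is factorial if and only if $N\ge7$. We determine its irreducible components for
all $N\ge0$. Normality cannot be improved to rational singularities: over $\cc$
these occur if $5N\ge6n+15$, but not if $n\ge12N-27$.

For $N=4$ we also determine the coordinate ring of the Uhlenbeck space. As a
result, the K-theoretic Nekrasov partition function for $\SO(4)$ is the product
of two partition functions for $\SU(2)$ and an explicit infinite product.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Uhlenbeck space of framed $\SO(N)$-instantons is the quotient of the zero
scheme of a moment map $\mu$ by a symplectic group. The main theorem of Choy's
paper \cite{C1} says that, over $\cc$, the map $\mu$ is flat for $N\ge4$, and
that $\mu^{-1}(0)$ is reduced with $n+1$ components for $N=4$ and is a normal
variety for $N\ge5$. Our purpose is to find the sharp form of this theorem, for
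every rank and in every characteristic.

\subsection{Main result}

Let $\kk$ be an algebraically closed field of any characteristic, including $2$.
Let $(V,\omega)$ be a symplectic vector space of dimension $2n$ and
$G:=\Sp(V)$. Let $W=\kk^N$ carry the quadratic form
$Q(w)=w_1w_2+w_3w_4+\cdots$, whose last term is $w_N^2$ if $N$ is odd. Its polar
form is $(w,w')=Q(w+w')-Q(w)-Q(w')$. We put
\[
\fp:=\fp(V):=\{B\in\End(V)\mid \omega(Bv,v)=0\text{ for all }v\},\qquad
\bN:=\fp^{\oplus2}\oplus\Hom(V,W).
\]
Let $\Quad(V)$ be the space of quadratic forms on $V$, and define
\[
\mu\colon\bN\to\Quad(V),\qquad \mu(B_1,B_2,j)(v)=\omega(B_1v,B_2v)+Q(jv).
\]
If $i\colon W\to V$ is defined by $\omega(v,iw)=(jv,w)$, the polar form of
$\mu(B_1,B_2,j)$ is $\omega(u,([B_1,B_2]+ij)v)$. So over $\cc$, after rescaling
$j$, this is the moment map of \cite{C1}.

We write $X=X_n$ for the scheme $\mu^{-1}(0)$. Its expected dimension is
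\[
d_n:=\dim\bN-\dim G=2n^2+(2N-3)n.
\]
A point of $X$ is \emph{regular} if $\Ker j$ contains no nonzero
$B_1,B_2$-invariant subspace.

\begin{thm}\label{th: main}
Let $n\ge1$, and let $\kk$ have arbitrary characteristic.

$(1)$ The map $\mu$ is flat if and only if $N\ge3$. In that case the smooth
locus of $X$ is the regular locus, and the singular locus is nonempty of pure
codimension $N-3$. The singular locus is irreducible if $N\ge5$.

$(2)$ Let $N\ge1$. Then $X$ is reduced if and only if $N\ge4$, a normal variety
if and only if $N\ge5$, and factorial if and only if $N\ge7$.

$(3)$ The irreducible components of $X$ are as follows.
\[
\begin{array}{c|c|l}
N&\text{number}&\text{dimensions}\\ \hline
0&1&2n^2\\
1&\lfloor n/2\rfloor+1&2n^2+a\quad(0\le a\le n/2)\\
2&n+1&2n^2+2n\\
3&\lfloor n/2\rfloor+1&d_n\\
4&n+1&d_n\\
\ge5&1&d_n
\end{array}
\]
For $N=3$ their multiplicities are $2^{n-2a}$, $0\le a\le n/2$.
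\end{thm}

Here \emph{factorial} means that the coordinate ring is a unique factorization
domain. In view of (1) one may expect $X$ to have rational singularities for all
$n$ once $N$ is large. This is false for every $N$.

\begin{thm}\label{th: rational}
Let $\kk=\cc$, $n\ge1$ and $N\ge5$.

$(1)$ If $5N\ge6n+15$, then $X$ has rational singularities.

$(2)$ If $n\ge12N-27$, then $X$ does not have rational singularities, and it is
not log canonical.
\end{thm}

Thus the rank needed for rational singularities grows linearly with $n$. We do
not determine the exact boundary between the two ranges.

\subsection{Geometry of the Uhlenbeck space}

Let $\cU_n:=X_n\git G$. The proof of Theorem \ref{th: main} also gives the
following.

\begin{cor}\label{cor: U}
Let $n\ge1$ and $N\ge5$. In every characteristic $\cU_n$ is a normal variety. It
is factorial if and only if $N\ge7$.
\end{cor}

Now let $\kk=\cc$ and $N=4$. Let $U_a$ be the Uhlenbeck space of
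$\SU(2)$-instantons with instanton number $a$. For $u\in U_a$ and $p\in\aaa^2$,
let $u+p\in U_{a+1}$ be obtained by adding a point instanton at $p$. By
\cite[Corollary 1.3]{C1}, the $n+1$ components of $\cU_n$ are the closures of
the loci of tensor products of two framed bundles of rank $2$. We determine how
they are glued as schemes.

\begin{thm}\label{th: four}
Let $\kk=\cc$ and $N=4$. The tensor product extends to morphisms
$U_a\times U_b\to\cU_{a+b}$. Pull-back identifies $\cc[\cU_n]$ with the ring of
tuples $(F_{a,b})\in\bigoplus_{a+b=n}\cc[U_a\times U_b]$ such that
\[
F_{a+1,b}(u+p,u')=F_{a,b+1}(u,u'+p)
\]
for all $a+b=n-1$ and $(u,p,u')\in U_a\times\aaa^2\times U_b$.
\end{thm}

\subsection{K-theoretic Nekrasov partition function for $\SO(4)$}

Since $\mu$ is flat, the partition function $Z^{\SO(4)}$ is
$\sum_n\fq^n\operatorname{ch}\cc[\cU_n]$ (see \cite[\S1.1]{C2}). The character
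is taken for the torus acting on the entries of $B_1,B_2$ with weights
$q_1,q_2$, times a maximal torus of $\mathrm{Spin}(4)=\SL_2\times\SL_2$ with
coordinates $t_1,t_2$. Likewise
$Z^{\SU(2)}=\sum_a\fq^a\operatorname{ch}\cc[U_a]$.

\begin{cor}\label{cor: Z}
We have
\[
Z^{\SO(4)}(t_1,t_2)=Z^{\SU(2)}(t_1)\,Z^{\SU(2)}(t_2)
\prod_{r,s\ge0}(1-\fq\,q_1^rq_2^s).
\]
\end{cor}

The geometric meaning of the difference between $Z^{\SO(4)}$ and
$Z^{\SU(2)}Z^{\SU(2)}$ is left open in \cite[\S1.3]{C1}. Theorem \ref{th: four}
supplies it: a point instanton can be moved from one tensor factor to the other,
and there is no other relation. An identity of the above shape was predicted
from brane webs by Hayashi and Zhu \cite{HZ}, who tested it for small instanton
numbers. See also \cite[\S3.3]{NZZ}, and \cite{HKS} for the four-dimensional
version.

\subsection{Earlier work and methods}

Over $\cc$ the following parts of Theorem \ref{th: main} were known. Flatness
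and reducedness for $N\ge4$, normality for $N\ge5$, and the components for
$N\ge4$ are in \cite{C1}. For $N=3$, flatness, non-reducedness and the number of
components are in \cite{C2}. Irreducibility for $N=0$ is due to Panyushev
\cite{Pa}. We reprove these statements, and we do not discuss reducedness for
$N=0$. The answer for $N=2$ resembles that of Gan and Ginzburg \cite{GG} for
almost commuting matrices.

The proof in \cite{C1} uses modality estimates and the Kraft--Procesi
classification, and it bounds the codimension of the singular locus below by
$2$. We instead remove one point instanton at a time, in the manner of
Ellingsrud and Lehn's treatment of Quot schemes \cite{EL}. This gives the exact
codimension and is independent of the characteristic. For the components we
combine the deformation of Motzkin and Taussky \cite{MT,Gu} with the current
algebra description of centralizers in \cite[\S3]{C1}.

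Theorem \ref{th: rational} rests on Musta\c t\u a's jet criterion \cite{Mu},
which was applied to other moment maps in \cite{Bu,HSS,Ve}. For (1) we count
points over finite rings, as in \cite{AA}. For (2) we adapt the dimension count
with block triangular matrices by which Guralnick \cite{Gu} found large families
of commuting triples. Sethuraman and \v Sivic \cite{SS} proved the analogous
reducibility of jet schemes for commuting pairs of matrices.

\subsection{Contents}

In \S\ref{sec: sing} we study the singular locus and factoriality. In
\S\ref{sec: comp} we find the irreducible components and finish the proof of
Theorem \ref{th: main}. In \S\ref{sec: jets} we prove Theorem
\ref{th: rational}. In \S\ref{sec: four} we prove Theorem \ref{th: four} and
Corollary \ref{cor: Z}.

\section{The singular locus of $\mu^{-1}(0)$ and factoriality}\label{sec: sing}

A quadratic form is called nondegenerate if it vanishes on no nonzero vector in
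the radical of its polar form. The form $Q$ is nondegenerate. A subspace on
which a nondegenerate form vanishes has at most half the dimension of the
ambient space.

\subsection{The differential of $\mu$}

The elements of $\fp$ are self-adjoint, and $C\mapsto\omega(\cdot,C\,\cdot)$
identifies $\fp$ with the space of alternating forms. The space $\Quad(V)$ is
the quotient of the bilinear forms by the alternating ones. So its dual is the
space of symmetric tensors $\xi\in V\otimes V$, and $\xi$ takes the value
$\beta(\xi)$ on the form $v\mapsto\beta(v,v)$. For $B\in\fp$, the tensor
$(B\otimes1)\xi$ is killed by all alternating forms exactly when it is
symmetric. Hence
\begin{equation}\label{eq: ann}
\xi\text{ kills }v\mapsto\omega(Bv,Cv)\text{ for all }C\in\fp
\iff (B\otimes1)\xi=(1\otimes B)\xi.
\end{equation}

For $\bx=(B_1,B_2,j)$ and $p\in\aaa^2$ we put
\[
\alpha_{\bx,p}:=(B_1-p_1,B_2-p_2,j)\colon V\to V\oplus V\oplus W.
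\]
A line in the kernel of some $\alpha_{\bx,p}$ is called a \emph{null line} of
$\bx$.

\begin{lem}\label{lem: null}
For $\bx\in X$ the following are equivalent: {\rm(a)} $\bx$ is not regular;
{\rm(b)} $\bx$ has a null line; {\rm(c)} $d\mu_\bx$ is not surjective.
\end{lem}

\begin{proof}
We have
\[
d\mu_\bx(C_1,C_2,h)(v)=\omega(C_1v,B_2v)+\omega(B_1v,C_2v)+(jv,hv).
\]
This vanishes if $v$ spans a null line. So (b) implies (c), and it clearly
implies (a).

We claim that each of (a), (c) gives an invariant subspace $K\ne0$ with
$(jK,W)=0$. This is clear for (a). For (c), let $\xi\ne0$ kill the image of
$d\mu_\bx$ and put $K=\{(1\otimes\phi)\xi\mid\phi\in V^*\}$. It is invariant by
\eqref{eq: ann}, and taking $h$ of rank one gives $(jK,W)=0$.

Now $[B_1,B_2]=-ij$ vanishes on $K$, so $K$ contains a common eigenvector $v$.
Then $Q(jv)=-\omega(B_1v,B_2v)=0$, and $jv$ lies in the radical. Hence $jv=0$,
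which proves (b).
\end{proof}

\subsection{Removing a null line}

Let $S_n\subset X_n\times\pp(V)$ be the closed set of pairs $(\bx,\ell)$ such
that $\ell$ is a null line of $\bx$. Thus $X_0$ is a point and $S_0$ is empty.

\begin{prop}\label{prop: hecke}
Let $N\ge3$ and $n\ge1$. Then $X_n$ has pure dimension $d_n$, and $S_n$ has pure
dimension $d_n-(N-3)$. The projection $S_n\to X_n$ is generically finite on each
component. If $X_{n-1}$ is irreducible, so is $S_n$.
\end{prop}

\begin{proof}
We use induction on $n$. Write $V=\kk e\oplus V'\oplus\kk e'$, where
$\omega(e,e')=1$ and $V'$ is orthogonal to $e,e'$. Since the connected group $G$
is transitive on $\pp(V)$, it is enough to study the fibre $F$ of $S_n$ over
$\kk e$.

Let $\bx\in\bN$ satisfy $\alpha_{\bx,p}e=0$. Then $B_l-p_l$ is an alternating
form on $V/\kk e$. So $\bx$ is given by free parameters $p\in\aaa^2$, a triple
$\bx'=(B_1',B_2',j')$ for $V'$, and
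$\eta=(u_1,u_2,w)\in L:=V'\oplus V'\oplus W$, where
\[
(B_l-p_l)(v'+se')\equiv(B_l'-p_l)v'+su_l \bmod \kk e,\qquad j(v'+se')=j'v'+sw.
\]
Give $L$ the nondegenerate form $\widetilde Q(u_1,u_2,w)=\omega(u_1,u_2)+Q(w)$,
and put $\alpha=\alpha_{\bx',p}$. As $\mu$ is unchanged when scalars are added
to the $B_l$,
\[
\mu(\bx)(te+v'+se')=\widetilde Q(\alpha v'+s\eta).
\]
Therefore
\[
F=\{(\bx',p,\eta)\in X_{n-1}\times\aaa^2\times L\mid
\eta\perp\Image\alpha,\ \widetilde Q(\eta)=0\}.
\]
These are $2n-1$ equations. So each component of $F$ has dimension at least
\[
\delta:=d_{n-1}+2+(4n-4+N)-(2n-1)=d_{n-1}+2n+N-1.
\]

Let $Z_h\subset X_{n-1}\times\aaa^2$ be the locus where $\dim\Ker\alpha=h$.
Since $\widetilde Q$ vanishes on $\Image\alpha$, this subspace meets the radical
trivially. So over $Z_h$ the space $(\Image\alpha)^\perp$ has dimension
$2n-2+N+h>\frac12\dim L$, and $\widetilde Q$ does not vanish identically on it.
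The fibres of $F$ over $Z_h$ thus have dimension $2n-3+N+h$.

The part of $F$ over $Z_0$ has dimension $\delta$. For $h\ge1$, the natural map
$S_{n-1}\to X_{n-1}\times\aaa^2$ has fibres $\pp^{h-1}$ over $Z_h$. By
induction,
\[
\dim Z_h\le d_{n-1}-(N-3)-(h-1).
\]
So the part of $F$ over $Z_h$ has dimension at most $\delta-(N-2)<\delta$. Hence
$F$ has pure dimension $\delta$, and $S_n$ has pure dimension
$\delta+2n-1=d_n-(N-3)$. By Lemma \ref{lem: null}, $X_n$ is smooth of dimension
$d_n$ outside the image of $S_n$. Each component of $X_n$ has dimension at least
$d_n$, so $X_n$ has pure dimension $d_n$.

The conditions $h=0$ and $\eta\notin\Image\alpha$ define a dense open subset of
$F$, because $2n-2<2n-3+N$. There $\Ker\alpha_{\bx,p}=\kk e$. A given $\bx$ has
only finitely many eigenvalues, so $(\bx,\kk e)$ is isolated in its fibre over
$X_n$. This proves generic finiteness.

Finally, over $Z_0$ the form $\widetilde Q$ induces a nondegenerate form on the
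$N$-dimensional space $(\Image\alpha)^\perp/\Image\alpha$. So the fibres of $F$
over $Z_0$ are irreducible. If $X_{n-1}$ is irreducible, every component of $F$
contains the general fibre for dimension reasons. Hence $F$ and $S_n$ are
irreducible.
\end{proof}

Let $N\ge3$. Since $\mu$ is homogeneous, no fibre has larger dimension than $X$.
Thus $\mu$ is an equidimensional map of smooth varieties, hence flat, and $X$ is
a complete intersection. By Lemma \ref{lem: null} its singular locus is the
image of $S_n$. It contains $0$ and has pure codimension $N-3$.

By Serre's criteria, $X$ is reduced exactly when $N\ge4$ and normal exactly when
$N\ge5$. A normal cone is irreducible, so for $N\ge5$ the singular locus is
irreducible too. This proves Theorem \ref{th: main} (1), (2) for $N\ge3$, apart
from factoriality.

\subsection{Factoriality and the proof of Corollary \ref{cor: U}}

Let $N\ge5$. Normality passes from $\kk[X]$ to $\kk[X]^G$. So does factoriality:
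$G$ is connected and has no nontrivial characters, and the units of $\kk[X]$ are
constants, so the prime factors of an invariant are invariant.

A local complete intersection ring which is regular in codimension $\le3$ is
factorial \cite[XI, 3.14]{SGA2}. The class group of a normal cone equals that of
its local ring at the vertex \cite[\S10]{Fo}. Hence $X$ is factorial for
$N\ge7$. It remains to prove the following.

\begin{lem}
If $N=5$ or $6$, then $\kk[X]^G$ is not factorial.
\end{lem}

\begin{proof}
Put
\begin{equation}\label{eq: Y}
Y:=\{(x,y)\in W^2\mid Q(x)=(x,y)=Q(y)=0\}.
\end{equation}
As $X_1=\aaa^2\times Y$, the ring $\kk[Y]$ is a graded domain. The functions
$m_a=x_1y_a-x_ay_1$ are the coordinates of $x_1y-y_1x$, on which $Q$ vanishes.
Since $m_1=0$, we get $m_3m_4+m_5m_N=0$. None of $m_3,m_5,m_N$ is zero on $Y$.
Taking for $x,y$ the first and third basis vectors shows that $m_3$ is
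proportional to neither $m_5$ nor $m_N$.

Suppose $B_1$ has $n$ distinct eigenvalues $z_s$. Then $V$ is the orthogonal sum
of planes $V_s$ on which $B_1=z_s$. After choosing symplectic bases, the
equation $\mu=0$ implies $j_s:=j|_{V_s}\in Y$. Conversely, any $j_s\in Y$ give a
point of $X$ if, for $u\in V_s$ and $v\in V_t$, we set
\begin{equation}\label{eq: slice}
\omega(u,B_2v)=\frac{(ju,jv)}{z_t-z_s}\quad(s\ne t),\qquad
\omega(u,B_2v)=0\quad(s=t).
\end{equation}
So such $B_1$ occur on a nonempty, hence dense, open subset of $X$.

Let $j^a\in V^*$ be the coordinates of $j$. Let $\Delta_a\in\kk[X]^G$ be the
determinant of the $2n$ covectors $j^1B_1^r,\ j^aB_1^r$ $(0\le r<n)$. On the
above open set
\[
\Delta_a=\pm\prod_{s<t}(z_s-z_t)^2\prod_sm_a(j_s),
\]
with a sign independent of $a$. Hence $\Delta_3\Delta_4=(-1)^n\Delta_5\Delta_N$.

If $\kk[X]^G$ were factorial, we could write $\Delta_3=gg'$ with
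$g\mid\Delta_5$ and $g'\mid\Delta_N$. Fix $B_1$ and general $j_2,\dots,j_n$, and
pull back along the $\Sp(V_1)$-equivariant map $Y\to X$ given by
\eqref{eq: slice}. Then $\Delta_3,\Delta_5,\Delta_N$ become nonzero multiples of
$m_3,m_5,m_N$. So $g,g'$ become homogeneous $\SL_2$-invariants whose degrees add
up to $2$. There are no invariants of degree $1$. Thus $m_3$ divides $m_5$ or
$m_N$, a contradiction.
\end{proof}

\section{Irreducible components via cyclic endomorphisms: proof of Theorem
\ref{th: main}}\label{sec: comp}

In this section $N\ge0$ is arbitrary. We replace $X$ by a space of polynomial
solutions of \eqref{eq: Y}, and then treat the ranks $N\le4$ in turn.

\subsection{Cyclic endomorphisms}

For a monic $f\in\kk[z]$ let $\Lambda_f=\kk[z]/(f)$, and let
$\tau\colon\Lambda_f\to\kk$ be the coefficient of $z^{\deg f-1}$. The pairing
$\tau(rr')$ is perfect. Let $V_f$ be $\Lambda_f^2$ with the symplectic form
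$\tau\circ\det$. Then $z\in\fp(V_f)$.

We call $B\in\fp$ \emph{cyclic} if $1,B,\dots,B^{n-1}$ are linearly independent.
Let $\fp^c\subset\fp$ be the open set of cyclic elements, and let
$X^c\subset X$ be the open set where $B_1$ is cyclic. The first part of the next
lemma is classical (cf.\ \cite[Appendix C]{C1}).

\begin{lem}\label{lem: cyclic}
$(1)$ For $B\in\fp$, the pair $(V,B)$ is an orthogonal sum of pairs
$(V_{f_s},z)$. If $B$ is cyclic with minimal polynomial $f$, then
$(V,B)\cong(V_f,z)$.

$(2)$ $X^c$ is dense in $X$.
\end{lem}

\begin{proof}
(1) Let $f$ be the minimal polynomial of $B$. There is a unique
$\Lambda_f$-bilinear form $\Omega\colon V\times V\to\Lambda_f$ with
$\tau\circ\Omega=\omega$. It is alternating, since $\omega(B^rv,v)=0$ for all
$r$. Choose $v$ with zero annihilator in $\Lambda_f$. The ideal $\Omega(v,V)$
then has zero annihilator, so it is the unit ideal. If $\Omega(v,v')=1$, then
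$v,v'$ generate a copy of $V_f$. We repeat the argument on its orthogonal
complement.

(2) Let $(B_1,B_2,j)\in X$, and decompose $(V,B_2)$ as in (1). Let $C$ act as
$B_2+c_s$ on the $s$-th summand, with general scalars $c_s$. Then $C$ is cyclic
and $\omega(Cv,B_2v)=0$ for all $v$. So the line $(B_1+tC,B_2,j)$ lies in $X$,
and its general point lies in $X^c$.
\end{proof}

Let $\cY_n$ be the scheme of triples $(f,x,y)$, where $f$ is monic of degree $n$
and $x,y\in W\otimes\Lambda_f$ satisfy $Q(x)=(x,y)=Q(y)=0$ in $\Lambda_f$.

\begin{prop}\label{prop: model}
There is a scheme $\cT$ with smooth surjections onto $X^c$ and $\cY_n$, whose
fibres are irreducible of dimensions $3n$ and $2n^2+2n$ respectively. Hence the
components of $X$ correspond to those of $\cY_n$. They have the same
multiplicities, and their dimensions are larger by $2n^2-n$.
\end{prop}

\begin{proof}
Let $\cI$ be the scheme of pairs $(f,\phi)$, where $\deg f=n$ and
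$\phi\colon V_f\to V$ is an isometry. It is a $G$-torsor over $\aaa^n$. The map
$\cI\to\fp^c$, $(f,\phi)\mapsto\phi z\phi^{-1}$, is surjective by Lemma
\ref{lem: cyclic}. Its scheme-theoretic fibre over $B$ is a torsor under
$\SL_2(\Lambda_f)$, since the equation $f(B)=0$ determines $f$. This group is
smooth and connected of dimension $3n=\dim\cI-\dim\fp$. So the map is smooth. We
put $\cT=\cI\times_{\fp}X$.

Thus $\cT$ parametrizes $(f,\phi)$ together with $C\in\fp(V_f)$ and
$j\colon V_f\to W$ such that $\gamma_f(C)=-Q\circ j$, where
$\gamma_f(C)(v)=\omega(zv,Cv)$. We compute the annihilator of $\Image\gamma_f$
by \eqref{eq: ann}. Write $z',z''$ for the two variables of
$\Lambda_f\otimes\Lambda_f$ and put $\kappa=(f(z')-f(z''))/(z'-z'')$. The kernel
of $z'-z''$ has dimension $n$, like its cokernel. Since
$(\tau\otimes1)\kappa=1$, this kernel is the free module $\Lambda_f\kappa$. Its
elements are symmetric. So, in the standard basis $e_1,e_2$ of $V_f$, the
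annihilator consists of the tensors
\[
\xi=\kappa\bigl(a\,e_1\otimes e_1+b(e_1\otimes e_2+e_2\otimes e_1)
+c\,e_2\otimes e_2\bigr),\qquad a,b,c\in\Lambda_f.
\]
In particular $\gamma_f$ has constant rank and a kernel of dimension $n$.

Write $j(r_1,r_2)=\tau(r_1x+r_2y)$ with $x,y\in W\otimes\Lambda_f$. Using
$(\tau\otimes\tau)(\kappa\cdot r\otimes r')=\tau(rr')$, we find that $\xi$ takes
the value $\tau\bigl(aQ(x)+b(x,y)+cQ(y)\bigr)$ on $Q\circ j$. Therefore $\cT$ is
a $G$-torsor over an affine bundle of rank $n$ over $\cY_n$.
\end{proof}

\subsection{The cases $N\le2$}

For $N=0$ we have $\cY_n=\aaa^n$.

Let $N=1$. If $f=g^2h$ with $h$ squarefree, the equations say that $gh$ divides
$x$ and $y$. So $\cY_n$ is covered by the images of the maps
\[
(g,h,x',y')\mapsto(g^2h,\ ghx',\ ghy'),\qquad 0\le a\le n/2,
\]
where $g,h$ are any monic polynomials of degrees $a,n-2a$, and $x',y'$ have
degree $<a$. These maps have finite fibres. The closure of the $a$-th image is
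irreducible of dimension $n+a$, and the largest number of distinct roots of $f$
on it is $n-a$. One of these numbers increases with $a$ and the other decreases.
So no closure contains another.

Let $N=2$. The equations say that $(x_1S+y_1T)(x_2S+y_2T)=0$ in
$\Lambda_f[S,T]$. By Gauss's lemma this means that $f=f_1f_2$, with $f_l$
dividing $x_l$ and $y_l$. For each $a=\deg f_1$ we get an irreducible family of
dimension $n+2(n-a)+2a=3n$. These $n+1$ families have different closures, since
$\deg\gcd(f,x_1,y_1)=a$ at a general point.

Over squarefree $f$, the scheme $\cY_n$ is \'etale locally $\aaa^n\times Y^n$.
For $N=1$ the function $x$, and for $N=2$ the function $x_1y_2$, is a nonzero
nilpotent on $Y$. So $X$ is not reduced for $N=1,2$. For $N\le2$ we have found
$\dim X>d_n$, so $\mu$ is not flat. This completes Theorem \ref{th: main} (1),
(2).

\subsection{The cases $N=3,4$}

Write $Q=w_1w_2+Q'$. Over any ring in which $x_1$ is a unit, put
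$u=y-(y_1/x_1)x$. The equations $Q(x)=0$ and $(x,u)=0$ determine $x_2$ and
$u_2$. The remaining equation is $Q'(u)=0$. Hence
\begin{equation}\label{eq: chart}
Y\cap\{x_1\ne0\}\cong\mathbb G_m\times\aaa^{N-1}\times\{Q'=0\},
\end{equation}
where $Q'=u_3^2$ for $N=3$ and $Q'=u_3u_4$ for $N=4$. The translates of this
chart under the connected group $\SL_2\times\SO(W)$ cover $Y\setminus0$.

Let $Y^{[m]}$ be the variety of $\kk[z]/(z^m)$-points of $Y$, and let
$Y^{[m]}_*$ be the open part where $(x,y)\not\equiv0\bmod z$. By
\eqref{eq: chart}, $Y_*^{[m]}$ has dimension
\[
e(m)=3m+\lfloor m/2\rfloor\quad(N=3),\qquad e(m)=5m\quad(N=4),
\]
and it is irreducible if $N=3$. Its complement is a point for $m=1$, and is
$Y^{[m-2]}\times\aaa^{2N}$ for $m\ge2$. By induction the complement has
dimension $<e(m)$.

By the Chinese remainder theorem, the part of $\cY_n$ where $f$ has root
multiplicities $(m_s)$ has dimension $\sum_s(e(m_s)+1)$. We have
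$e(m)+1\le(2N-2)m$, with equality exactly when $m=1$ or $(N,m)=(3,2)$. On the
other hand $\cY_n$ is defined by $3n$ equations, so all its components have
dimension at least $(2N-2)n$.

For $N=4$, it follows that $f$ is squarefree at a general point of each
component. The variety $Y$ has two components, given by the two rulings of the
quadric surface. So the components of $\cY_n$ correspond to the $n+1$ orbits of
the symmetric group on $\{1,2\}^n$.

For $N=3$, there is exactly one component for each $0\le a\le n/2$. At its
general point $f$ has $a$ double and $n-2a$ simple roots, and $\cY_n$ is \'etale
locally $\cY_2^a\times\cY_1^{n-2a}$. By \eqref{eq: chart}, up to smooth factors,
$\cY_1$ is given there by $u_3^2=0$, which has multiplicity $2$. Similarly
$\cY_2$ is given by $f\mid(c_0+c_1z)^2$ with $c_1\ne0$. This says
$f=(z+c_0/c_1)^2$, a smooth condition. So the multiplicity is $2^{n-2a}$.

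By Proposition \ref{prop: model}, the proof of Theorem \ref{th: main} is
complete. \qed

\section{Rational singularities via jets: proof of Theorem
\ref{th: rational}}\label{sec: jets}

Let $J_m$ be the scheme of $\cc[t]/(t^m)$-points of $X$. By Theorem
\ref{th: main}, $X$ is a normal complete intersection. Such a variety has
rational singularities if and only if all $J_m$ are irreducible
\cite[Theorem 0.1]{Mu}. It is log canonical if and only if all $J_m$ are
equidimensional \cite[Theorem 1.3]{EM}. In this section $2$ is invertible, and
we use $\omega$ to identify symmetric tensors with elements of $\fsp(V)$.

\subsection{Proof of Theorem \ref{th: rational} (1)}

Fix $m\ge1$ and let $O=\ff_q[t]/(t^m)$ with $q$ odd. We say that
$\xi\in\fsp_{2n}(O)$, or the symmetric form $s(u,v)=\omega(u,\xi v)$, has
\emph{type} $\lambda$ if its Smith normal form is $\diag(t^{m-\lambda_r})$,
where $m\ge\lambda_1\ge\dots\ge\lambda_{2n}\ge0$. Let $\rho(\xi)$ be the rank of
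$\ad\xi$ on $\fp(O)$, as a linear map over $\ff_q$.

\begin{lem}\label{lem: type}
$(1)$ There are at most $Cq^{\sum_r(2n+1-r)\lambda_r}$ elements of type
$\lambda$, where $C$ depends only on $n$.

$(2)$ If $\xi$ has type $\lambda$, then
$\rho(\xi)\ge2\sum_{r\le n}(n-r)\lambda_r$.
\end{lem}

\begin{proof}
(1) Write $s=t^{m-\lambda_1}s'$ with $s'$ symmetric and nonzero modulo $t$. Then
$s'(v,v)$ is a unit for some $v$ which is a basis vector or a sum of two. Take
$v$ as the first basis vector. The form $s$ is determined by its first row, for
which there are at most $q^{2n\lambda_1}$ choices, and by the Schur complement,
which has type $(\lambda_2,\dots,\lambda_{2n})$. Now use induction on the size
of the matrix.

(2) We extend scalars to $\overline{\ff}_q$. We claim that there is a Lagrangian
summand with a basis $e_1,\dots,e_n$ on which $s$ has the matrix
$D=\diag(t^{m-\lambda_1},\dots,t^{m-\lambda_n})$.

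Choose a basis $b_1,\dots,b_{2n}$ in which $s=\diag(t^{m-\lambda_r})$, and take
$s'=\diag(t^{\lambda_1-\lambda_r})$. Let $e$ be a vector which is general modulo
$t$. Then $s'(e,e)$ is a unit, and the $\omega$-orthogonal $e^\perp$ has a basis
$b_r+c_rb_{2n}$ $(r<2n)$, where $c$ is general modulo $t$. The matrix of $s$ on
$e^\perp$ is
\[
\diag(t^{m-\lambda_1},\dots,t^{m-\lambda_{2n-1}})\,(1+c'c^T),\qquad
c_r'=t^{\lambda_r-\lambda_{2n}}c_r.
\]
The determinant $1+c^Tc'$ of the second factor is a unit. So $s|_{e^\perp}$ has
type $(\lambda_1,\dots,\lambda_{2n-1})$. The $s'$-orthogonal complement of $e$
in $e^\perp$ is symplectic of rank $2n-2$, and on it $s$ has type
$(\lambda_2,\dots,\lambda_{2n-1})$. We rescale $e$ to get $e_1$, and the claim
follows by induction.

Complete the $e_r$ to a symplectic basis. Conjugating $\xi$ by
$\diag(\epsilon,\epsilon^{-1})$, multiplying by $\epsilon^2$ and letting
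$\epsilon\to0$, we specialize $\xi$ to
$\xi_0=\left(\begin{smallmatrix}0&0\\D&0\end{smallmatrix}\right)$. So
$\rho(\xi)\ge\rho(\xi_0)$. The elements of $\fp$ are the matrices
$B=\left(\begin{smallmatrix}A&E\\E'&A^T\end{smallmatrix}\right)$ with $E,E'$
skew, and
\[
[\xi_0,B]=\begin{pmatrix}-ED&0\\DA-A^TD&DE\end{pmatrix}.
\]
Each of the maps $E\mapsto ED$ and $A\mapsto DA-A^TD$ has rank
$\sum_{r<r'\le n}\lambda_r$.
\end{proof}

We count $X(O)$ with additive characters. For $\xi\in\fsp_{2n}(O)$, the
coefficient of $t^{m-1}$ in
\[
\tr\bigl(\xi([B_1,B_2]+ij)\bigr)=\tr([\xi,B_1]B_2)+\tr(\xi ij)
\]
is a quadratic form over $\ff_q$ on $\bN(O)$. The trace pairing on $\fp$ is
perfect, and the second summand is the tensor product of the symmetric tensor
$\xi$ with the form of $W$, up to sign. So the form has rank
$2\rho(\xi)+N\sum\lambda_r$. The average of a nontrivial additive character over
the values of a quadratic form of rank $r$ has absolute value $q^{-r/2}$.
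Orthogonality of characters and Lemma \ref{lem: type} now give
\begin{equation}\label{eq: count}
\bigl|q^{-md_n}\#X(O)-1\bigr|
\le\sum_{\xi\ne0}q^{-\rho(\xi)-\frac N2\sum\lambda_r}
\le C\sum_{\lambda\ne0}q^{\sum_r(\theta_r-N/2)\lambda_r},
\end{equation}
where $\theta_r=r+1$ for $r\le n$ and $\theta_r=2n+1-r$ for $r>n$. We have
\[
\frac2l\sum_{r\le l}\theta_r=
\begin{cases}l+3&(l\le n),\\ 4n+1-l-2n(n-1)/l&(l\ge n).\end{cases}
\]
Both values are less than $6n/5+3\le N$. For the second value this is clear if
$n=1$. For $n\ge2$ it follows from
$l+2n(n-1)/l\ge\sqrt{8n(n-1)}>14n/5-2$.

Since $\lambda$ is non-increasing, summation by parts shows that every exponent
on the right of \eqref{eq: count} is negative. So $q^{-md_n}\#X(O)\to1$ as
$q\to\infty$. In any characteristic, every component of the jet scheme has
dimension at least $md_n$, by the number of equations. By the Lang--Weil
estimate \cite{LW}, the jet scheme is therefore geometrically irreducible in
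every odd characteristic. It is defined over $\mathbb Z$, and geometric
irreducibility of fibres is a constructible condition. Hence $J_m$ is
irreducible. \qed

\subsection{Proof of Theorem \ref{th: rational} (2)}

Put
\[
T=\{(\bx,\xi)\in X\times\fsp(V)\mid[\xi,B_1]=[\xi,B_2]=0,\ j\xi=0\}.
\]
As in Lemma \ref{lem: null}, the fibre of $T$ over $\bx$ is the annihilator of
the image of $d\mu_\bx$. The fibre of $J_2$ is $\Ker d\mu_\bx$. So
$\dim J_2=\dim T+d_n$. The open part of $J_2$ over the smooth locus has
dimension $2d_n$. It therefore suffices to show that $\dim T>d_n$.

Let $a=\lceil n/2\rceil$ and $b=2n-2a$. Consider the tuples
$(K,A_1,A_2,j,\xi,p)$ of the following kind. The subspace $K\subset V$ is
isotropic of dimension $a$. The maps $A_1,A_2\in\fp$ and $\xi\in\fsp(V)$ send
each member of the flag $V\supset K^\perp\supset K\supset0$ into the next.
Finally $j(K^\perp)=0$ and $p\in\aaa^2$. These tuples form a vector bundle over
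the isotropic Grassmannian, of total dimension
\[
\Bigl(ab+\tbinom{a+1}2\Bigr)+2\Bigl(ab+\tbinom a2\Bigr)+Na
+\Bigl(ab+\tbinom{a+1}2\Bigr)+2.
\]
Put $B_l=A_l+p_l$. Then $\mu(B_1,B_2,j)$ is a quadratic form on $V/K^\perp$, and
each $[\xi,B_l]$ is an alternating form on $V/K^\perp$. So membership in $T$
imposes $\binom{a+1}2+2\binom a2$ equations. Every component of the solution set
has dimension at least
\[
4ab+\tbinom{a+1}2+Na+2.
\]

On the open subset where $K=\Ker A_1\cap\Ker\xi$, the map to $T$ is injective.
We check that this subset is nonempty. On each of the algebras
$\cc[x,y]/(x^2,y^2)$ and $\cc[x,y]/(x,y^2)$, the coefficient of the top monomial
in $f(x,y)g(x,-y)$ is a symplectic form. Take $A_1=x$, $\xi=y$, $A_2=0$ and
$j=0$, and let $K$ be the socle. The sum of $\lfloor n/2\rfloor$ copies of the
first algebra, and one copy of the second if $n$ is odd, is a point of the
subset.

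It follows that
\[
\dim T-d_n\ge\frac a2(a+13-6N)+
\begin{cases}2&(n\text{ even}),\\2N-3&(n\text{ odd}).\end{cases}
\]
If $n\ge12N-27$, then $a\ge6N-13$ and the right side is positive. \qed

\section{The Uhlenbeck space for $N=4$: proof of Theorem
\ref{th: four}}\label{sec: four}

Let $\kk=\cc$ and $N=4$. Let $\widehat X_a$ be the scheme of ordinary ADHM data
$(B_1,B_2,i,j)$, $[B_1,B_2]+ij=0$, on $\cc^a$ with framing space $\cc^2$. It is
a normal variety of dimension $a^2+4a$
\cite[Lemma 5.1, Proposition 5.2]{C1}, and $U_a=\widehat X_a\git\GL_a$. Adding a
point $p$ means taking the direct sum with the datum $(p_1,p_2,0,0)$ on $\cc$.
We put
\[
C_a=\cc[U_a],\qquad R_a=\cc[S^a\aaa^2],\qquad
I_a=\Ker(C_a\to C_{a-1}\otimes R_1),\qquad I_0=\cc.
\]
All rings are graded by the degree in the matrix entries.

\subsection{The tensor product in coordinates}\label{subsec: coord}

By classical invariant theory \cite{Pr}, both $C_a$ and $\cc[\cU_n]$ are
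generated by the functions $\tr w$ and the entries of $jwi$, where $w$ runs over
the words in $B_1,B_2$. We can reorder words modulo shorter ones, because
\[
\tr(w[B_1,B_2])=-\tr(jwi),\qquad jw[B_1,B_2]w'i=-(jwi)(jw'i).
\]
So the coefficients of $\tr B^r$ and $jB^ri$, where $B=s_1B_1+s_2B_2$, already
generate. On $U_a$ we have $\tr(jB^ri)=-\tr(B^r[B_1,B_2])=0$. On $\cU_n$ we have
$jB^ri\in\mathfrak{so}_4=\fsl_2\oplus\fsl_2$.

Thus a point of $U_a$ has coordinates $(h,e)$, where $h=(\tr B^r)_{r\ge1}$ and
$e=(jB^ri)_{r\ge0}$. A point of $\cU_n$ has coordinates $(h,e,e')$, where
$h=(\frac12\tr B^r)_{r\ge1}$ and $e,e'$ are the two components of
$(jB^ri)_{r\ge0}$. Let $H$ and $E$ be the polynomial rings on the coordinates of
$h$ and of $e$. Their graded pieces are finite dimensional, and we have
surjections
\begin{equation}\label{eq: surj}
H\to R_a,\qquad H\otimes E\to C_a,\qquad H\otimes E\otimes E\to\cc[\cU_n].
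\end{equation}
The first map sends the generators to the multisymmetric power sums, so it is
injective in degrees $\le a$. Adding points adds their power sums to $h$ and
does not change $e$.

By \cite[Theorem 2.15]{C1}, the tensor product of two general framed bundles of
rank $2$ has an ADHM datum with
\[
B_1=(B_1'\otimes1)\oplus(1\otimes B_1''),\qquad i=(i'\otimes1,\ 1\otimes i''),
\]
and with $j$ adjoint to $i$. Hence $\frac12\tr B_1^r=\tr B_1'^r+\tr B_1''^r$ and
$jB_1^ri=j'B_1'^ri'\otimes1+1\otimes j''B_1''^ri''$. The tensor product commutes
with the action of $\SL_2$ on the plane, so the same formulas hold for every
$B$. It therefore extends to
\begin{equation}\label{eq: tensor}
U_a\times U_b\to\cU_{a+b},\qquad((h,e),(h',e'))\mapsto(h+h',e,e').
\end{equation}
The scheme $\cU_n$ is reduced and the tensor products are dense in it
\cite[Corollary 1.3]{C1}. So the pull-back
$\cc[\cU_n]\to\bigoplus_{a+b=n}C_a\otimes C_b$ is injective.

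\subsection{Extending functions from the boundary of $U_n$}

Let $\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Let $\bw$ be a list of $a$ pairs $(w_s,c_s)$, each consisting of a word and a
vector in $\cc^2$. For a datum of any size, let $M_\bw$ and $M'_\bw$ be the
matrices with columns $w_s(B_1,B_2)\,ic_s$ and
$w_s(B_1^T,B_2^T)\,j^T\varepsilon c_s$. On $\widehat X_a$ they are square. Their
determinants $D_\bw$ and $D'_\bw$ are semi-invariants of weights $\det$ and
$\det^{-1}$.

\begin{lem}\label{lem: ideal}
$I_a$ is contained in the ideal of $C_a$ generated by the products
$D_\bw D'_{\bw'}$.
\end{lem}

\begin{proof}
We may assume $a\ge1$. Let $\Sigma\subset\widehat X_a$ be the set of data having
a null line. We first show that it contains at most one prime divisor, arguing
as in Proposition \ref{prop: hecke}. A datum with a given null line consists of
$(\bx',p)\in\widehat X_{a-1}\times\aaa^2$ and row vectors $\eta_1,\eta_2,\eta_3$
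such that
\[
\eta_1(B_2'-p_2)-\eta_2(B_1'-p_1)+\eta_3j'=0.
\]
Over the locus $Z_l$ where $\dim\Ker\alpha_{\bx',p}=l$, the solutions form a
vector space of dimension $a+1+l$. So $Z_0$ contributes an irreducible set of
dimension $\dim\widehat X_a-1$ to the space of pairs (datum, null line). By
induction $\dim Z_l\le\dim\widehat X_{a-1}-1-(l-1)$ for $l\ge1$, so these loci
contribute sets of smaller dimension. This proves the assertion.

Consider the slice of $\widehat X_a$ on which $B_1=\diag(z_s)$ has distinct
eigenvalues and all rows $i_s$ of $i$ are nonzero. Let $j_s$ be the columns of
$j$. The equations on the slice are $i_sj_s=0$ and
$(B_2)_{st}=-i_sj_t/(z_s-z_t)$ for $s\ne t$. The first of these says that
$j_s^T\varepsilon=\phi_si_s$ for a scalar $\phi_s$. So the slice is smooth, with
coordinates $z_s,(B_2)_{ss},i_s,\phi_s$. The action map from $\GL_a$ times the
slice to $\widehat X_a$ is smooth and has dense image.

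The matrix $\phi=\diag(\phi_s)$ satisfies $\phi B_l=B_l^T\phi$ and
$\phi i=j^T\varepsilon$. So $M_\bw'=\phi M_\bw$ on the slice. Hence there is a
rational function $\sigma$ on $\widehat X_a$ with $D'_\bw=\sigma D_\bw$ for all
$\bw$. It has weight $\det^{-2}$, and $\sigma=\prod\phi_s$ on the slice.

Outside $\Sigma$, the kernel of $j$ contains no nonzero invariant subspace. So
at each such point some $D'_\bw$ is nonzero, and $1/\sigma$ is regular. Thus the
only possible divisor of zeros of $\sigma$ is the prime divisor in $\Sigma$. The
slice shows that $\sigma$ vanishes along it to order one.

Let $F\in I_a$. It vanishes on $\Sigma$, because a datum with a null line has
the same invariants as the direct sum of $\bx'$ and $p$. By normality $F/\sigma$
is regular, and it has weight $\det^2$. By the first fundamental theorem for
$\SL_a$, it is a $C_a$-linear combination of products $D_\bw D_{\bw'}$.
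Multiplying by $\sigma$ proves the lemma.
\end{proof}

\begin{prop}\label{prop: filt}
$C_n$ has a filtration by graded subspaces with successive quotients
$I_a\otimes R_{n-a}$, $0\le a\le n$.
\end{prop}

\begin{proof}
Let $\pi_a\colon C_n\to C_a\otimes R_{n-a}$ be the pull-back by the addition of
$n-a$ points, and let $\pi_{-1}=0$. The kernels of the $\pi_a$ decrease from
$C_n$ to $0$, and $\Ker\pi_{a-1}=\pi_a^{-1}(I_a\otimes R_{n-a})$. So we must
show that $I_a$ is contained in
\[
\Pi=\{F\in C_a\mid F\otimes R_{n-a}\subset\Image\pi_a\}.
\]
For each of our generators $c$ of $C_a$, the ring $\Image\pi_a$ contains an
element $c\otimes1+1\otimes c'$. Hence $\Pi$ is an ideal.

Let $g$ be a noncommutative polynomial in two variables, and let $\bw,\bw'$ be
lists of length $a$. The function
\[
\det\begin{pmatrix}g(B_1,B_2)&M_\bw\\(M'_{\bw'})^T&0\end{pmatrix}
\]
on $\widehat X_n$ is invariant. Its image under $\pi_a$ is
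$\pm D_\bw D'_{\bw'}\otimes\prod_pg(p)$, where $p$ runs over the added points.
The products $\prod_pg(p)$ span $R_{n-a}$. So $D_\bw D'_{\bw'}\in\Pi$, and Lemma
\ref{lem: ideal} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th: four} and Corollary \ref{cor: Z}}

We write $^\vee$ for the graded dual. Addition of the coordinates $h$ makes
$H^\vee$ a commutative algebra. Put $\cH=H^\vee[\fq^{\pm1}]$ and
$\cF=\cH\otimes E^\vee$. Dualizing \eqref{eq: surj} gives inclusions
\begin{gather*}
P:=\bigoplus_n\fq^nR_n^\vee\subset\cH,\qquad
\cC:=\bigoplus_n\fq^nC_n^\vee\subset\cF,\\
\cA:=\bigoplus_n\fq^n\cc[\cU_n]^\vee\subset\cH\otimes E^\vee\otimes E^\vee.
\end{gather*}
By the addition of points, $P$ is a subalgebra and $\cC$ is a $P$-submodule. The
algebra $P$ is generated by $P_1=\fq R_1^\vee$, because $R_n$ embeds in
$R_1^{\otimes n}$. Evaluation at the origin gives $\fq\in P_1$. Since
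$H\to R_n$ is bijective in degrees $\le n$, we have $P[\fq^{-1}]=\cH$. Hence
$\cF$ is flat over $P$, and
$\cF\otimes_P\cF=\cH\otimes E^\vee\otimes E^\vee$.

We have $\cC/P_1\cC=\bigoplus_a\fq^aI_a^\vee$. Lifting a basis of weight vectors
gives a surjection
\[
P\otimes\bigoplus_a\fq^aI_a^\vee\to\cC.
\]
By Proposition \ref{prop: filt}, both sides have the same finite dimension in
each bidegree. So $\cC$ is a free $P$-module. Therefore both maps in
\[
\cC\otimes_P\cC\to\cF\otimes_P\cC\to\cF\otimes_P\cF
\]
are injective. By \eqref{eq: tensor} and the injectivity at the end of
\S\ref{subsec: coord}, the image of the composite is $\cA$. We conclude that
\[
\cA\cong\cC\otimes_P\cC.
\]

Since $P_1$ generates $P$, the right side is the cokernel of the map
$\cC\otimes P_1\otimes\cC\to\cC\otimes\cC$ which sends $c\otimes r\otimes c'$ to
$rc\otimes c'-c\otimes rc'$. Dualizing gives Theorem \ref{th: four}.

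All these maps are equivariant for the torus, and $\cC$ is free over $P$. So
\[
Z^{\SO(4)}(t_1,t_2)\cdot\sum_n\fq^n\operatorname{ch}R_n
=Z^{\SU(2)}(t_1)\,Z^{\SU(2)}(t_2).
\]
The sum on the left equals $\prod_{r,s\ge0}(1-\fq\,q_1^rq_2^s)^{-1}$. This
proves Corollary \ref{cor: Z}. \qed

\end{document}
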